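\documentclass{IEEEtran}
\usepackage{amsmath, amssymb}
\usepackage{cite,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\CAC}{\mathsf{CAC}}
\newcommand{\C}{\mathscr{C}}

\title{A Short Proof of the General Upper Bound on the Size of Constant-Weight Conflict-Avoiding Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shum, Wong and Chen obtained an upper bound on the size of a constant-weight conflict-avoiding code which holds for every length and every Hamming weight. Their proof rests on Kneser's addition theorem. In this paper, the same bound is proved from first principles, without any addition theorem. Each codeword is replaced by a largest set having no new differences, and an exchange argument, known from Hajnal's lemma on maximum cliques, is applied to the translates of this set.
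\end{abstract}

\section{Introduction}

A family of binary sequences of length $L$ and Hamming weight $w$ is a {\em conflict-avoiding code} (CAC) if any two of its members have at most one 1 in a common position, however they are cyclically shifted. Such codes serve as transmission schedules in the collision channel without feedback~\cite{Massey85,Tsybakov02}. Each user repeats its own sequence and transmits in the slots marked by a~1. When at most $w$ users are active, each of them loses at most $w-1$ of its $w$ packets in a period, so one packet always gets through. The size of the code is the number of users to whom this guarantee can be offered.

Upper bounds on the size were first found one weight at a time, for $w=3$ in~\cite{LT05} and for $w=4,5$ in~\cite{Momihara07}. Shum and Wong~\cite{ShumWong10} gave an asymptotically tight bound for all weights. Shum, Wong and Chen~\cite{SWC10} proved the general bound considered here, and used their method to show that several constructions from~\cite{Momihara07} are optimal. The difficulty lies in the codewords with unusually few differences. They are handled by Kneser's theorem~\cite{Kneser53}, both in~\cite{SWC10} and in later work such as~\cite{LWXZ24}. Zhao {\em et al.}~\cite{Zhao21} obtain a related bound by a direct argument, but only for codes in which every codeword is an arithmetic progression.

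In this paper, we prove the bound of~\cite{SWC10} for all $L\geq w\geq 2$ without Kneser's theorem. The idea is to study, in place of a codeword, a largest set whose differences all occur in that codeword. For such a set the required inequality follows from one counting step, repeated once for each element. This step comes from Hajnal's lemma on maximum cliques~\cite{Hajnal65}, and we give it in full. The only fact needed from elsewhere is the description of the subgroups of a cyclic group.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:known} describes the earlier arguments and the origin of ours. The complete proof is in Section~\ref{sec:bound}, which does not depend on Section~\ref{sec:known}.

\section{Definitions and Notations} \label{sec:def}

Throughout, $L\geq w\geq 2$ are integers and $\mathbb{Z}_L$ is the additive group of integers modulo~$L$. The order $x$ of a subgroup of $\mathbb{Z}_L$ divides $L$, and the subgroup consists of the multiples of~$L/x$.

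We identify a binary sequence with the positions of its ones, so that a {\em codeword} is a $w$-element subset of~$\mathbb{Z}_L$. For a non-empty set $\set{A}\subseteq\mathbb{Z}_L$ and $b\in\mathbb{Z}_L$, write
\begin{align*}
 d(\set{A}) &:= \{a-a' :\, a,a'\in\set{A}\},\\
 d^*(\set{A}) &:= d(\set{A})\setminus\{0\},\\
 \set{A}-b &:= \{a-b:\, a\in\set{A}\}.
\end{align*}
The {\em translate} $\set{A}-b$ has the same size and the same differences as~$\set{A}$.

An $(L,w)$-$\CAC$ is a collection $\C=\{\set{I}_1,\ldots,\set{I}_M\}$ of codewords such that
\begin{equation}
 d^*(\set{I}_i)\cap d^*(\set{I}_j)=\emptyset \quad\text{whenever } i\neq j. \label{eq:CAC}
\end{equation}
The largest possible $M$ is denoted by $M(L,w)$. As in~\cite{Momihara07,SWC10}, a codeword $\set{I}$ is {\em exceptional} if $|d^*(\set{I})|<2w-2$.

{\em Example 1:} Let $L=35$ and $w=4$, and take the six codewords $\{0,g,2g,3g\}$ with $g=1,6,7,8,13,15$. Up to sign, their non-zero differences are
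\begin{gather*}
 \{1,2,3\},\quad \{6,12,17\},\quad \{7,14\},\\
 \{8,11,16\},\quad \{4,9,13\},\quad \{5,10,15\},
\end{gather*}
so they form a $(35,4)$-$\CAC$. The codeword with $g=7$ is exceptional. A code without exceptional codewords could have at most $\lfloor 34/6\rfloor=5$ members.

\section{Existing Proofs in the Literature} \label{sec:known}

Let $\set{I}$ be an exceptional codeword, and let $K$ be the group of translations which map $d(\set{I})$ to itself. In~\cite{SWC10}, Kneser's theorem is quoted to obtain
\begin{equation}
 |d(\set{I})| = 2|\set{I}+K|-|K|, \label{eq:Kneser}
\end{equation}
where $\set{I}+K$ is the union of the cosets of $K$ that meet~$\set{I}$. The rest of that proof is a count of differences. A self-contained version must therefore include a proof of Kneser's theorem, at least for sets of differences.

The shortest proof of the full theorem known to us is due to DeVos~\cite{DeVos14}. It is an induction based on intersections and unions. It passes to a quotient group, chooses an auxiliary part of the sum set with minimal stabilizer, and ends with a case analysis on two cosets. For sets of differences, Hamidoune~\cite[Section~3]{Hamidoune13} gave another proof by his isoperimetric method. It uses a duality between the fragments of a set and those of its inverse, an intersection theorem for atoms and fragments, the consequence that an atom is a coset, and a pigeonhole argument on pairs of cosets.

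Both routes establish the periodicity of $d(\set{I})$, which is more than the bound requires. It is enough to find a suitable subgroup {\em contained in}~$d(\set{I})$. We find one by an argument from graph theory. Hajnal~\cite{Hajnal65} showed that, for a non-empty family of maximum cliques in a graph, the sizes of the union and of the intersection add up to at least twice the clique number. The induction in Lemma~\ref{lemma:subgroup} below is the usual proof of this fact (see, e.g.,~\cite[Lemma~1]{Rabern11}), written for the graph on $\mathbb{Z}_L$ in which $u$ and $v$ are adjacent when $u-v\in d^*(\set{I})$. Cranston and Rabern~\cite{CR14} used Hajnal's lemma to color vertex-transitive graphs. We are not aware of an earlier use of it as a replacement for Kneser's theorem.

\section{Upper Bound on the Size of CAC} \label{sec:bound}

The following lemma applies to every codeword, exceptional or not.

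\begin{lemma} \label{lemma:subgroup}
For every codeword $\set{I}$ of weight $w$, the set $d(\set{I})$ contains a subgroup $H$ of $\mathbb{Z}_L$ whose order $x$ satisfies
\begin{equation}
 |d(\set{I})| \geq 2x\lceil w/x\rceil - x. \label{eq:subgroup}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Among all sets $\set{B}\subseteq\mathbb{Z}_L$ with $d(\set{B})\subseteq d(\set{I})$, choose one of largest size, say $\set{B}=\{b_1,\ldots,b_m\}$. Since $\set{I}$ is a candidate, $m\geq w$. For $j=1,\ldots,m$, put
\[
 \set{B}_j:=\set{B}-b_j,\qquad
 \set{X}_j:=\bigcap_{i\leq j}\set{B}_i,\qquad
 \set{Y}_j:=\bigcup_{i\leq j}\set{B}_i .
\]

We claim that $|\set{X}_j|+|\set{Y}_j|$ does not decrease with~$j$. For $j<m$, consider the disjoint union
\[
 \set{T}:=(\set{X}_j\setminus\set{B}_{j+1})\cup(\set{Y}_j\cap\set{B}_{j+1}).
\]
Any two elements of $\set{T}$ lie in a common translate of~$\set{B}$. Indeed, either both are in $\set{B}_{j+1}$, or one of them belongs to all of $\set{B}_1,\ldots,\set{B}_j$ and the other to at least one of these sets. Hence $d(\set{T})\subseteq d(\set{B})\subseteq d(\set{I})$, and the choice of $\set{B}$ gives $|\set{T}|\leq m=|\set{B}_{j+1}|$. Subtracting $|\set{Y}_j\cap\set{B}_{j+1}|$ from both sides, we get
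\[
 |\set{X}_j\setminus\set{B}_{j+1}| \leq |\set{B}_{j+1}\setminus\set{Y}_j|.
\]
In passing from $j$ to $j+1$, the left side is what the intersection loses and the right side is what the union gains. This proves the claim, and so
\begin{equation}
 |\set{X}_m|+|\set{Y}_m| \geq |\set{X}_1|+|\set{Y}_1| = 2m. \label{eq:Hajnal}
\end{equation}

Now $\set{X}_m\subseteq\set{Y}_m=d(\set{B})\subseteq d(\set{I})$, and
\[
 H:=\set{X}_m=\{h\in\mathbb{Z}_L:\, h+b\in\set{B}\text{ for all } b\in\set{B}\}.
\]
The set $H$ contains $0$ and is closed under addition, so it is a subgroup of~$\mathbb{Z}_L$, and $\set{B}$ is a union of its cosets. Thus $m$ is a multiple of $x:=|H|$. As $m\geq w$, we have $m\geq x\lceil w/x\rceil$, and \eqref{eq:Hajnal} yields
\[
 |d(\set{I})|\geq|\set{Y}_m|\geq 2m-x\geq 2x\lceil w/x\rceil-x. \IEEEQEDhereeqn
\]
\end{IEEEproof}

The next example shows why the codeword has to be replaced by~$\set{B}$.

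{\em Example 2:} Let $L=16$, $w=7$ and $\set{I}=\{0,1,4,5,8,9,12\}$. Then $d(\set{I})$ consists of the 12 elements not congruent to 2 modulo~4. The translates $\set{I}-a$, $a\in\set{I}$, have only $0$ in common. Since $1+12<2\cdot 7$, inequality~\eqref{eq:Hajnal} fails for $\set{I}$ itself. A set with no difference congruent to 2 modulo~4 meets at most two residue classes modulo~4, so we may take $\set{B}=\set{I}\cup\{13\}$. This gives $H=\{0,4,8,12\}$, and equality holds in both \eqref{eq:subgroup} and~\eqref{eq:Hajnal}.

\medskip

We now recall the quantities in which the bound of~\cite{SWC10} is stated. For a positive integer $x$, let
\[
 f(x):=x-1-2x\lceil w/x\rceil+2w,
\]
so that \eqref{eq:subgroup} is the same as
\begin{equation}
 |d^*(\set{I})|\geq 2w-2-f(x). \label{eq:deficit}
\end{equation}
Let $S(L,w)$ be the set of divisors $x$ of $L$ with
\begin{equation}
 2\leq x\leq 2w-2 \quad\text{and}\quad 2x\lceil w/x\rceil-x\leq 2w-2. \label{eq:S}
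\end{equation}
Let $\mathscr{S}(L,w)$ consist of the subsets of $S(L,w)$ whose elements are pairwise relatively prime, and define
\[
 F(L,w):=\max_{\set{S}\in\mathscr{S}(L,w)}\ \sum_{x\in\set{S}}f(x).
\]
The empty subset is allowed, and its sum is zero.

\begin{theorem}[Shum, Wong and Chen~\cite{SWC10}] \label{thm:main}
For $L\geq w\geq 2$,
\[
 M(L,w)\leq\left\lfloor\frac{L-1+F(L,w)}{2w-2}\right\rfloor .
\]
\end{theorem}

\begin{IEEEproof}
Let $\{\set{I}_1,\ldots,\set{I}_M\}$ be an $(L,w)$-$\CAC$. Let $H_j\subseteq d(\set{I}_j)$ be a subgroup given by Lemma~\ref{lemma:subgroup}, let $x_j$ be its order, and put $J:=\{j:\, f(x_j)>0\}$. By \eqref{eq:CAC} and~\eqref{eq:deficit},
\begin{equation}
 L-1\geq\sum_{j=1}^M|d^*(\set{I}_j)|\geq(2w-2)M-\sum_{j\in J}f(x_j). \label{eq:count}
\end{equation}

For $j\in J$, the divisor $x_j$ of $L$ belongs to $S(L,w)$. Indeed, $x_j\neq1$ because $f(1)=0$, and $f(x_j)\geq1$ gives
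\[
 x_j\leq 2x_j\lceil w/x_j\rceil-x_j\leq 2w-2,
\]
so \eqref{eq:S} holds.

Suppose that $i\neq j$ and that some $g>1$ divides both $x_i$ and~$x_j$. Then $L/g$ is a multiple of both $L/x_i$ and $L/x_j$. It is therefore a non-zero element of $H_i\cap H_j\subseteq d(\set{I}_i)\cap d(\set{I}_j)$, contrary to~\eqref{eq:CAC}.

The numbers $x_j$, $j\in J$, are thus pairwise relatively prime, and they are distinct because they exceed~1. They form a member of $\mathscr{S}(L,w)$, so the last sum in~\eqref{eq:count} is at most $F(L,w)$. Solving \eqref{eq:count} for the integer $M$ gives the theorem.
\end{IEEEproof}

The count in this proof follows~\cite{SWC10}, with Lemma~\ref{lemma:subgroup} in place of~\eqref{eq:Kneser}. For the parameters of Example~1 we have $S(35,4)=\{5\}$ and $F(35,4)=2$, which recovers the value $M(35,4)=6$ listed in~\cite{SWC10}.

The closed-form bound of~\cite{SWC10} also follows. Write $\pi(n)$ for the number of primes not exceeding~$n$.

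\begin{corollary}
For $L\geq w\geq2$,
\[
 M(L,w)\leq\left\lfloor\frac{L-1}{2w-2}+\frac{\pi(2w-2)}{2}\right\rfloor .
\]
\end{corollary}

\begin{IEEEproof}
The number $x\lceil w/x\rceil$ is at least $w$ and at least~$x$. Hence $2x\lceil w/x\rceil\geq w+x$, that is, $f(x)\leq w-1$. Each element of a set in $\mathscr{S}(L,w)$ has a prime factor at most $2w-2$, and no two elements share one. So $F(L,w)\leq(w-1)\pi(2w-2)$, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

{\bf Remark:} The right side of~\eqref{eq:subgroup} is familiar. Eliahou, Kervaire and Plagne~\cite{EKP03} showed that its minimum over the divisors $x$ of $L$ is the least size of a sum of two $w$-element subsets of~$\mathbb{Z}_L$. For codes it is essential that the subgroup of order $x$ lies inside $d(\set{I})$, since this is what makes the orders relatively prime. Lemma~\ref{lemma:subgroup} supplies such a subgroup, but it does not assert that $d(\set{I})$ is periodic or that \eqref{eq:Kneser} holds.

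{\bf Remark:} Commutativity plays no role in Lemma~\ref{lemma:subgroup}. For a $w$-element subset $\set{I}$ of an arbitrary group, the same proof works with $d(\set{I})=\set{I}^{-1}\set{I}$, $\set{B}_j=b_j^{-1}\set{B}$ and $H=\{h:\,\set{B}h\subseteq\set{B}\}$.

\section{Conclusion}

The general upper bound on the size of CAC has been proved, for all lengths and weights, by elementary counting. Once a codeword is replaced by a largest set with no new differences, the intersection of the translates through zero is a subgroup, their union lies in the set of differences, and Hajnal's exchange argument relates the two sizes. This is all the additive structure that the bound requires.

\end{document}
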